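\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eqd}{\stackrel{d}{=}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Bounded $\varphi$-variation of infinitely divisible processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the infinitely divisible processes whose paths have bounded
$\varphi$-variation, for every convex doubling function $\varphi$. This includes
bounded $p$-variation for all $p\geq1$. No independence, stationarity or moment
condition is imposed. The criterion has two parts, each concerning one time point
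at a time. After a deterministic time change, the process must satisfy a pointwise
H\"older bound in probability, and its L\'evy measure must satisfy a tail bound for
a maximal function. If the first part is weakened to a condition on single
increments, the criterion is expressed entirely through the L\'evy--Khintchine
triplet. It then gives the $p$-variation up to a factor $\log\log/\log\log\log$,
and this factor is optimal. In particular, we identify the variation index of every
infinitely divisible process. For self-similar symmetric stable processes with
stationary increments we obtain an exact integral criterion for all $p>1/H$.
\end{abstract}

\section{Introduction and main results}\label{sec1}

The strong variation of a random path decides which pathwise calculus applies to
it, and it has been studied for a long time; see \cite{DN} for background. For
L\'evy processes we refer to \cite{BG,Bre,FT,Mon}, for Markov processes to
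\cite{Man,MS}, and for Gaussian processes and processes with exponential moments to
\cite{BW,FGGR,JM,KK,Tay}. These works rest either on the Markov property or on
light tails.

A general \emph{infinitely divisible process} has neither property. The class
includes stable processes, shot noises and all integrals of deterministic kernels
against L\'evy bases. For $p=1$, the papers \cite{BP,BR,BLS} characterize bounded
variation for certain moving averages. For $p>1$ and dependent non-Gaussian
increments, we know of no necessary and sufficient condition in terms of the time
variable. The purpose of this paper is to give one that is valid for the whole class.

We first fix the notation. A \emph{gauge} is a convex function
$\varphi:[0,\infty)\to[0,\infty)$ which vanishes only at $0$ and satisfies
$\varphi(2x)\leq C\varphi(x)$ for all $x$. Let $T\subset[0,1]$ be a countable set
containing $0$ and $1$. For a function $f$ on $T$ and a set $A$, put
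\[
V_\varphi(f;A)=\sup\Big\{\sum_{i=1}^n\varphi(|f(t_i)-f(t_{i-1})|):\
t_0<\dots<t_n\text{ in }A\cap T\Big\},
\]
and $V_\varphi(f)=V_\varphi(f;T)$. We write $V_p$ when $\varphi(x)=x^p$.
Countability of $T$ is no restriction, because a separable process has the same
variation on $[0,1]$ as on its separating set. The dyadic rationals of $\R$ are
denoted by $\D$.

Let $X=(X_t)_{t\in T}$ be a real process with infinitely divisible finite
dimensional distributions. Its \emph{L\'evy measure} is the unique measure
$\Lambda$ on $\R^T\setminus\{0\}$ whose finite dimensional projections coincide,
away from the origin, with the L\'evy measures of these distributions; see
\cite{Ros}. A Gaussian component and a drift are allowed.

A \emph{clock} is a strictly increasing function $w:T\to[0,1]$, and we set
$w(s,t)=|w(t)-w(s)|$. For $t\in T$ define
\begin{align*}
N_t^w(f)&=\sup_{s\in T\setminus\{t\}}\frac{\varphi(|f(s)-f(t)|)}{w(s,t)},\\
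M_t^w(f)&=\sup\Big\{\frac{V_\varphi(f;[a,b])}{w(a,b)}:\
a,b\in T,\ a\leq t\leq b,\ a<b\Big\}.
\end{align*}
We will work with the following conditions on a clock.

\medskip
\noindent\textbf{Condition (A):}\quad
$\displaystyle\lim_{K\to\infty}\sup_{t\in T}\P\big(N_t^w(X)>K\big)=0$.

\smallskip
\noindent\textbf{Condition (A$_0$):}\quad
$\displaystyle\lim_{K\to\infty}\sup_{s<t}
\P\big(\varphi(|X_t-X_s|)>Kw(s,t)\big)=0$.

\smallskip
\noindent\textbf{Condition (B):}\quad
$\displaystyle\lim_{K\to\infty}\sup_{t\in T}\Lambda\big(f:M_t^w(f)>K\big)=0$.

\medskip
Condition (A) concerns the growth of $X$ around a fixed time, and it implies
(A$_0$). In both (A) and (B) the supremum over $t$ stands outside the measure, so
the paths may behave much worse at exceptional times.

\begin{theo}[Characterization]\label{th1}
Let $X$ be an infinitely divisible process and let $\varphi$ be a gauge.
\begin{itemize}
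\item[(i)] We have $V_\varphi(X)<\infty$ a.s.\ if and only if some clock satisfies
(A) and (B).
\item[(ii)] Suppose that $T=\D\cap[0,1]$ and that $X$ is the restriction of a
process on $\D$ with stationary increments. Then $V_\varphi(X)<\infty$ a.s.\ if and
only if the clock $w(t)=t$ satisfies (A) and (B).
\end{itemize}
\end{theo}

Conditions (A$_0$) and (B) can be read off the L\'evy--Khintchine triplet; see
Remark~\ref{rem-triplet}. They are necessary by Theorem~\ref{th1}, and the next
theorem says exactly how far they are from being sufficient. Put
\[
\ell(x)=\frac{\log\log(1/x)}{\log\log\log(1/x)},\qquad
\psi_p(x)=\Big(\frac{x}{\ell(x)}\Big)^p,\qquad 0<x\leq x_0 .
\]
Here $x_0$ is so small that $\psi_p$ is convex, and we continue $\psi_p$ along its
tangent at $x_0$. For $p\geq1$ this is a gauge with $\psi_p(x)\leq Cx^p$.

\begin{theo}[A criterion in terms of the triplet]\label{th2}
Let $p\geq1$ and $\varphi(x)=x^p$.
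\begin{itemize}
\item[(i)] If some clock satisfies (A$_0$) and (B), then $V_{\psi_p}(X)<\infty$
a.s. Consequently, for every infinitely divisible process,
\begin{align*}
&\inf\{p\geq1:V_p(X)<\infty\text{ a.s.}\}\\
&\qquad=\inf\{p\geq1:\text{some clock satisfies (A$_0$) and (B) for }x^p\}.
\end{align*}
\item[(ii)] Let $p>1$. There is an infinitely divisible process with stationary
increments and no Gaussian component, for which $w(t)=t$ satisfies (A$_0$) and (B),
but $\P(V_\chi(X)=\infty)>0$ for every gauge $\chi$ with
$\chi(x)/\psi_p(x)\to\infty$ as $x\downarrow0$.
\end{itemize}
\end{theo}

Our last result concerns symmetric $\alpha$-stable processes
$X_t=\int_Ef_t(u)\,W(du)$, where $0<\alpha<2$ and the stable random measure $W$ has
control measure $m$. Set
\[
I_p=\int_EV_p\big(f_\cdot(u)\big)^{\alpha/p}\,m(du).
\]
It is classical that $I_p<\infty$ is necessary for $V_p(X)<\infty$ a.s., and that
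it is sufficient when $\alpha<1$; cf.\ \cite[Chapters~10 and~11]{ST}. For
$\alpha\geq1$ it is not sufficient in general.

\begin{theo}[Stable processes]\label{th3}
Let $X$ be symmetric $\alpha$-stable and let $p\geq1$.
\begin{itemize}
\item[(i)] If $p>\alpha$ and $I_p<\infty$, then $V_{\psi_p}(X)<\infty$ a.s.
\item[(ii)] Suppose that $T=\D\cap[0,1]$ and that $X$ is the restriction of a
non-zero $H$-self-similar process on $\R$ with stationary increments. If $p>1/H$,
then $V_p(X)<\infty$ a.s.\ if and only if $I_p<\infty$. If $p<1/H$, then
$\P(V_p(X)=\infty)>0$.
\end{itemize}
\end{theo}

Section~\ref{sec2} compares these statements with earlier work and explains where
the tools come from. Four lemmas are collected in Section~\ref{sec3}. The three
theorems are proved in Sections~\ref{sec4}, \ref{sec5} and \ref{sec6}, and the
Appendix contains the proof of a tail estimate.

\section{Related results and remarks}\label{sec2}

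\subsection{Processes with independent increments}

Let $X$ be a L\'evy process with jump measure $\nu$, and take $w(t)=t$. Then
$\Lambda$ is the image of $ds\,\nu(dx)$ under $(s,x)\mapsto x\1_{[s,1]}$, and
$M^w_t(x\1_{[s,1]})=\varphi(|x|)/|s-t|$ almost everywhere. Thus (B) means that
$\int1\wedge\varphi(|x|)\,\nu(dx)<\infty$. For $\varphi(x)=x^p$ with $1<p<2$,
condition (A) means that $X_h=O(h^{1/p})$ a.s.\ as $h\downarrow0$. This holds if
and only if there is no Gaussian part and the same integral is finite
\cite{BDM,BG}. In this case Theorem~\ref{th1} reduces to the theorem of Bretagnolle
\cite{Bre}.

\subsection{Processes with light tails}

For a centered Gaussian process with $d(s,t)=\|X_t-X_s\|_2$, Jain and Monrad
\cite{JM} showed that boundedness of the sums $\sum d(t_{i-1},t_i)^p$ is necessary
for bounded $p$-variation. It becomes sufficient after $d$ is multiplied by
$(\log\log(1/d))^{1/2}$, and Taylor's theorem \cite{Tay} for Brownian motion shows
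that a factor of this order is needed. Basse-O'Connor and Weber \cite{BW} extended
the sufficient condition to increments with exponential or stretched exponential
tails.

Theorem~\ref{th2} is the counterpart of these results in the presence of a L\'evy
measure. The increments of $X$ need not have any moments, and the paths may be
discontinuous. The factor $\ell$ comes from Poisson tails, which appear only after
the decomposition in Proposition~\ref{prop-dec}.

\subsection{Dependent increments with jumps}

The general criterion of Basse-O'Connor and Rosi\'nski \cite{BR} treats $p=1$ for
mixed moving averages with stationary increments. Its necessity part requires
additional assumptions on the noise. Their proof uses the cotype $2$ of the space
of functions of bounded variation. This is not available for $p>1$, where the
corresponding space contains $c_0$. Type and cotype of interpolation spaces close
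to it were studied by Pisier and Xu \cite{PX}.

The $p$-variation norm is a supremum of linear forms. Hence the general theory of
suprema of infinitely divisible processes, due to Talagrand \cite{Tal} and to
Bednorz and Martynek \cite{BM}, applies to it. That theory asks for a splitting of
the set of all such forms, and it does not provide conditions on the time axis. We
do not use it, although our decomposition into a part handled by chaining and a
part handled without cancellation is in the same spirit.

If $H>1/\alpha$, finiteness of $V_p(X)$ for $p>1/H$ in Theorem~\ref{th3}(ii) also
follows from moment bounds and the embedding theorem of \cite{FV}. That argument
fails when $H\leq1/\alpha$, and it is there that $I_p$ decides the matter.

\subsection{Further remarks}

\begin{rem}\label{rem-triplet}
Let $(b_{s,t},\sigma^2_{s,t},\nu_{s,t})$ be the triplet of the variable
$(X_t-X_s)/\varphi^{-1}(w(s,t))$, with truncation at $1$. Under (B) the tails of
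the measures $\nu_{s,t}$ vanish uniformly. By the usual compactness criterion for
infinitely divisible laws, (A$_0$) is then equivalent to
\[
\sup_{s<t}\Big(|b_{s,t}|+\sigma_{s,t}^2+\int(1\wedge x^2)\,\nu_{s,t}(dx)\Big)<\infty .
\]
\end{rem}

\begin{rem}
Neither condition of Theorem~\ref{th1} can be dropped. Theorem~\ref{th2}(ii) shows
this for (A). For (B), take $X_t=\sum_jk(t-\tau_j)$, where $(\tau_j)$ is a unit
rate Poisson process on $\R$ and $k$ is bounded, compactly supported, smooth away
from $0$ and equal to $\sin(1/x)$ near $0$. Then $w(t)=t$ satisfies (A), while the
variation is infinite with positive probability. We do not treat non-convex gauges,
such as $x^p$ with $p<1$.
\end{rem}

\begin{rem}
The clock is produced by a convexity argument of the kind introduced by Fernique
for majorizing measures; see \cite[Chapter~3]{Tal}. The main step is
Proposition~\ref{prop-dec}. It applies a Calder\'on--Zygmund decomposition
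\cite{CZ}, in the form of a Lipschitz truncation, to each path charged by
$\Lambda$. Infinitely many of the resulting bad intervals may cover a single point
in the limit, and we control their overlap by ranking them by length. The chaining
in Section~\ref{sec5} follows the pattern of \cite{BW,JM}.
\end{rem}

\section{Preliminaries}\label{sec3}

The letter $C$ stands for finite constants, which never depend on the finite set
$S\subset T$ or on the time points under consideration. We write $V$ for
$V_\varphi$. For every gauge there is $\kappa\geq1$ such that
\begin{equation}\label{gauge}
\lambda\varphi(x)\leq\varphi(\lambda x)\leq\lambda^\kappa\varphi(x),
\qquad\lambda\geq1,\ x\geq0 .
\end{equation}
Indeed, the first bound is convexity, and the second follows from
$x\varphi'(x+)\leq\varphi(2x)\leq C\varphi(x)$. Hence
$V(f+g)\leq2^\kappa(V(f)+V(g))$, and the same holds for $M^w_t$. Note also that
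$V(f;\cdot)$ is superadditive over disjoint intervals, that $N_t^w\leq M_t^w$ and
that $V\leq M_t^w$.

If $\Lambda(F)<\infty$, the L\'evy--Khintchine formula gives
\begin{equation}\label{split}
X\eqd X^F+\sum_{f\in\Pi}f .
\end{equation}
Here $\Pi$ is a Poisson process on $F$ with intensity $\Lambda|_F$, and $X^F$ is an
independent infinitely divisible process with L\'evy measure $\Lambda|_{F^c}$.

Let $f$ be defined on a countable subset of $\R$, let $S$ be a finite part of its
domain, and let $\mu$ be a measure on $S$ with strictly positive weights. For
$t\in S$ put
\[
\widehat M^\mu_t(f)=\max\Big\{\frac{V(f;[a,b])}{\mu([a,b])}:\
a,b\in S,\ a\leq t\leq b,\ a<b\Big\}.
\]

\begin{lem}\label{lem-weak}
For $y>0$ we have
$\mu\big(t:\widehat M_t^\mu(f)>y\big)\leq2y^{-1}V(f;[\min S,\max S])$.
\end{lem}

\begin{proof}
The set in question is covered by intervals $I$ with $\mu(I)<V(f;I)/y$. Take a
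minimal subcover and order it from left to right. The intervals with even index are
pairwise disjoint, and so are those with odd index. Superadditivity finishes the
proof.
\end{proof}

\begin{lem}\label{lem-clock}
Let $0<\rho<1$ and let $Q$ be a measure on $\R^T$ with $e:=\int V^\rho\,dQ<\infty$.
There is a clock $w$ such that
\[
\sup_{t\in T}\int(M_t^w)^\rho\,dQ\leq\frac{20\,e}{1-\rho}.
\]
\end{lem}

\begin{proof}
We may assume that $e>0$. Fix a finite set $S\subset T$ containing $0$ and $1$. For
a probability measure $\mu$ on $S$ with positive weights, put
$h_t(\mu)=\int(\widehat M_t^\mu)^\rho\,dQ$. This is a finite convex function of
$\mu$, because $x\mapsto x^{-\rho}$ is convex. By Lemma~\ref{lem-weak},
\begin{equation}\label{avg}
\sum_{t\in S}\mu(\{t\})h_t(\mu)
\leq\int\!\!\int_0^\infty\big(1\wedge2Vy^{-1/\rho}\big)\,dy\,dQ
\leq\frac{2e}{1-\rho}.
\end{equation}

We claim that $\max_th_t(\mu)<A:=5e/(1-\rho)$ for some $\mu$. Otherwise the convex
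set of all $y\in\R^S$ with $y\geq h(\mu)$ for some $\mu$ is disjoint from the open
convex set $\{\max_ty_t<A\}$. Separating the two sets gives a probability measure
$\pi$ on $S$ with $\sum_t\pi(\{t\})h_t(\mu)\geq A$ for all $\mu$. Let $\mu$ be the
average of $\pi$ and the uniform distribution. Then $\pi\leq2\mu$, and \eqref{avg}
yields $A\leq4e/(1-\rho)$, a contradiction.

Now let $S_n\uparrow T$, let $\mu_n$ be the measures just found, and define
\[
w_n(t)=\tfrac12\big(\mu_n([0,t))+\mu_n([0,t])\big),\qquad t\in T.
\]
These functions are nondecreasing, and $w_n(b)-w_n(a)\geq\frac12\mu_n([a,b])$ for
$a<b$. Along a subsequence, $w_n$ converges pointwise to some $w_\infty$. The clock
$w(t)=(w_\infty(t)+t)/2$ satisfies $M_t^w\leq4\liminf_n\widehat M_t^{\mu_n}$ along
this subsequence, and Fatou's lemma applies.
\end{proof}

Let $S=\{t_0<\dots<t_n\}$ and let $u$ be a clock on $S$. For $t\in S$ we define a
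seminorm on $\R^S$ by
\begin{equation}\label{qdef}
q_t(f)=\max_{s\in S\setminus\{t\}}\frac{|f(s)-f(t)|}{\varphi^{-1}(u(s,t))}.
\end{equation}

\begin{lem}\label{lem-avg}
We have $V(f;S)\leq\sum_{j<n}u(t_j,t_{j+1})\,\big(1+2q_{t_j}(f)\big)^\kappa$.
\end{lem}

\begin{proof}
If $s,t\in S$ and $s\leq t_j<t$, then
$|f(t)-f(s)|\leq2q_{t_j}(f)\varphi^{-1}(u(s,t))$. By \eqref{gauge},
\begin{align*}
\varphi(|f(t)-f(s)|)&\leq u(s,t)\min_{j:\,s\leq t_j<t}\big(1+2q_{t_j}(f)\big)^\kappa\\
&\leq\sum_{j:\,s\leq t_j<t}u(t_j,t_{j+1})\big(1+2q_{t_j}(f)\big)^\kappa .
\end{align*}
Sum this over the intervals of a partition.
\end{proof}

The last lemma is a dimension-free form of the well-known integrability of
infinitely divisible vectors with bounded L\'evy measure; cf.\ \cite{dA,RS}. A proof
is included in the Appendix.

\begin{lem}\label{lem-tail}
Let $Y$ be an infinitely divisible vector in $\R^n$, let $q$ be a seminorm and let
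$a>0$. Suppose that the L\'evy measure of $Y$ is carried by $\{q\leq a\}$ and that
$\P(q(Y)>a)\leq1/16$. Then $\P(q(Y)>6aj)\leq2/j!$ for all integers $j\geq1$. In
particular, with a universal constant $C$,
\[
\|q(Y)\|_r\leq Ca\,\gamma(r),\qquad\gamma(r):=r/\log r,\qquad r\geq2 .
\]
\end{lem}

\section{Proof of Theorem~\ref{th1}}\label{sec4}

\subsection{Necessity}

Assume that $V(X)<\infty$ a.s. In Steps (i) and (ii) we find a clock with
\begin{equation}\label{tightM}
\lim_{K\to\infty}\sup_{t\in T}\P\big(M_t^w(X)>K\big)=0 .
\end{equation}
This implies (A), and Step (iii) shows that it implies (B).

\medskip
\noindent\emph{Step (i): The general case.}
For $j\geq1$, apply Lemma~\ref{lem-clock} with $\rho=1/2$ to the law of
$X\1_{\{V(X)\leq j\}}$, and call the resulting clock $w_j$. Put
$w=\sum_j2^{-j}w_j$. Since $M^w_t\leq2^jM_t^{w_j}$, Markov's inequality gives
\[
\P\big(M_t^w(X)>K\big)\leq\P\big(V(X)>j\big)+40\,(2^jj/K)^{1/2}.
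\]
This proves \eqref{tightM}.

\medskip
\noindent\emph{Step (ii): Stationary increments.}
Here variations are taken along $\D$. Stationarity of the increments and
\eqref{gauge} give $V(X;[-1,2])<\infty$ a.s. For $t\in\D$ let
\[
M_t^*=\sup\Big\{\frac{V(X;[a,b])}{b-a}:\ a,b\in\D,\ a\leq t\leq b,\ 0<b-a\leq1\Big\},
\]
and define $M^*_{t,n}$ in the same way with $a,b\in2^{-n}\Z$. Let $\mu$ give mass
$2^{-n}$ to each point of $S=2^{-n}\Z\cap[-1,2]$. For $t\in S\cap[0,1)$ we have
$M^*_{t,n}\eqd M^*_{0,n}$ and $M^*_{t,n}\leq2\widehat M_t^\mu(X)$. Averaging over
these $t$ and using Lemma~\ref{lem-weak}, we get
\[
\P\big(M^*_{0,n}>2y\big)\leq\E\big[1\wedge2y^{-1}V(X;[-1,2])\big].
\]
Letting $n\to\infty$ and then $y\to\infty$ shows that $M_0^*<\infty$ a.s. For
$w(t)=t$ we have $M_t^w(X)\leq M_t^*\eqd M_0^*$, so \eqref{tightM} holds.

\medskip
\noindent\emph{Step (iii): The L\'evy measure.}
Let $Z=X-X'$, where $X'$ is an independent copy of $X$. Then \eqref{tightM} holds
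for $Z$. Fix $t$, $K$ and a finite set $S\subset T$ containing $0$, $t$ and $1$. Let
$M^S$ be defined as $M_t^w$, with $T$ replaced by $S$. This is a continuous, even
and convex function on $\R^S$ which vanishes at $0$. Hence $F=\{M^S>K\}$ has finite
$\Lambda$-measure.

By \eqref{split} we may write $Z=Z^0+\sum_{i\leq n}\varepsilon_if_i$. Here $n$ is
Poisson with mean $2\Lambda(F)$, the $f_i$ belong to $F$, the $\varepsilon_i$ are
symmetric signs, and all these variables are independent. On $\{n\geq1\}$ write
$Z=R+\varepsilon_1f_1$. Convexity gives
\[
K<M^S(f_1)\leq\tfrac12\big(M^S(R+f_1)+M^S(R-f_1)\big),
\]
so at least one value of $\varepsilon_1$ makes $M^S(Z)>K$. Therefore
$1-e^{-2\Lambda(F)}\leq2\P(M^S(Z)>K)$. As $S\uparrow T$ we have
$M^S\uparrow M_t^w$, and hence
\[
1-\exp\big(-2\Lambda(M_t^w>K)\big)\leq2\P\big(M_t^w(Z)>K\big).
\]
This proves (B).\qed

\subsection{A decomposition}\label{sec-dec}

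Let $w$ be a clock satisfying (B), and fix $K\geq1$ such that
\[
\lambda:=\sup_{t\in T}\Lambda(M_t^w>K)<\infty .
\]
We first remove finitely many paths. Apply \eqref{split} to the set
$F_0=\{M_0^w>K\}\cup\{M_1^w>K\}$, which has measure at most $2\lambda$. By (B) we
have $V(f)\leq M_0^w(f)<\infty$ for $\Lambda$-a.e.\ $f$, so the Poisson sum has
finite variation. It vanishes on an event of probability at least $e^{-2\lambda}$
which is independent of $X^{F_0}$. Thus (A) and (A$_0$) pass from $X$ to $X^{F_0}$.
In the proofs of sufficiency in Theorems~\ref{th1} and \ref{th2}(i) we may
therefore assume that
\begin{equation}\label{ends}
\Lambda(M_0^w>K)=\Lambda(M_1^w>K)=0 .
\end{equation}

\begin{prop}\label{prop-dec}
Assume \eqref{ends}, and let $S\subset T$ be a finite set containing $0$ and $1$.
Then $(X_t)_{t\in S}\eqd G+B$, where:
\begin{itemize}
\item[(i)] $G$ is infinitely divisible, and its L\'evy measure is carried by
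functions $g$ with $|g(t)-g(s)|\leq3\varphi^{-1}(Kw(s,t))$ for all $s,t\in S$;
\item[(ii)] $\E V(B;S)\leq C$, where $C$ depends only on $\kappa$, $K$ and
$\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step (i): A single path.}
Call $t\in S$ \emph{good} for $f$ if $M_t^w(f)\leq K$, and \emph{bad} otherwise. By
\eqref{ends} we may assume that $0$ and $1$ are good. Let $\mathcal J(f)$ be the
family of open intervals $J=(a,b)$ such that $a<b$ are consecutive good points and
$J\cap S\neq\emptyset$. Put $w(J)=w(a,b)$. Define $\bar f$ on $S$ to equal $f$ at
the good points, and to be an affine function of $w(t)$ on each $[a,b]$. On $S$ we
then have
\[
f=\bar f+\sum_{J\in\mathcal J(f)}r_{f,J},\qquad r_{f,J}=(f-\bar f)\1_J .
\]

The inequality
\begin{equation}\label{lip}
\varphi(|\bar f(t)-\bar f(s)|)\leq Kw(s,t)
\end{equation}
holds when $s$ and $t$ are good, by definition. It also holds when both lie in the
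closure of one interval $J=(a,b)$. Indeed, with $\theta=w(s,t)/w(J)$, convexity
gives $\varphi(\theta|f(b)-f(a)|)\leq\theta Kw(J)$. An arbitrary increment is a sum
of at most three increments of these two kinds, taken over subintervals. Hence
\begin{equation}\label{lip3}
|\bar f(t)-\bar f(s)|\leq3\varphi^{-1}(Kw(s,t)),\qquad s,t\in S .
\end{equation}
Since $a$ is good, $V(f;[a,b])\leq Kw(J)$. By \eqref{lip} the same bound holds for
the variation of $\bar f$ on $S\cap[a,b]$. The function $r_{f,J}$ vanishes at $a$,
at $b$ and outside $J$, and so
\begin{equation}\label{bump}
V(r_{f,J};S)\leq2^{\kappa+1}Kw(J).
\end{equation}

\noindent\emph{Step (ii): Definition of $G$ and $B$.}
The set $F$ of paths having a bad point in $S$ satisfies
$\Lambda(F)\leq|S|\lambda$. With the notation of \eqref{split}, put
\[
G=X^F+\sum_{f\in\Pi}\bar f,\qquad
B=\sum_{f\in\Pi}\sum_{J\in\mathcal J(f)}r_{f,J}.
\]
For $f\notin F$ we have $\bar f=f$ on $S$. Thus $G$ is infinitely divisible, and its
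L\'evy measure is the image of $\Lambda$ under $f\mapsto\bar f$, away from the
origin. Assertion (i) follows from \eqref{lip3}.

\medskip
\noindent\emph{Step (iii): Ranking the intervals.}
In what follows a \emph{pair} $(f,J)$ consists of a point $f$ of $\Pi$, counted
with multiplicity, and an interval $J\in\mathcal J(f)$. Let $R(f,J)\geq1$ be the
number of pairs $(f',J')$ with $J'\cap J\neq\emptyset$ and $w(J')\geq w(J)$.

Fix $t\in S$, and list the pairs with $t\in J$ in order of decreasing $w(J)$. The
$i$th pair of the list has $R\geq i$. The sum of $R^{-2}$ over the list is
therefore less than $2$. Only pairs with $s\in J$ or $t\in J$ contribute to
$B_t-B_s$, so
\[
|B_t-B_s|\leq4\max_{(f,J)}R(f,J)^2\,|r_{f,J}(t)-r_{f,J}(s)| .
\]
Apply $\varphi$, use \eqref{gauge}, and replace the maximum by a sum. After summing
over a partition, \eqref{bump} gives
\begin{equation}\label{rank}
V(B;S)\leq C\sum_{(f,J)}R(f,J)^{2\kappa}\,w(J).
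\end{equation}

\noindent\emph{Step (iv): The expectation.}
A \emph{gap} is an open interval $e$ between two consecutive points of $S$. Let
$F_e$ be the set of paths for which at least one endpoint of $e$ is bad. Then
$\Lambda(F_e)\leq2\lambda$. The gap $e$ is contained in a member of $\mathcal J(f)$
if and only if $f\in F_e$, and this member is unique. Consequently,
\begin{equation}\label{length}
\int\sum_{J\in\mathcal J(f)}w(J)\,\Lambda(df)=\sum_ew(e)\Lambda(F_e)\leq2\lambda .
\end{equation}
Let $e(J)$ and $e'(J)$ be the first and the last gap of $J$. An interval $J'$ which
meets $J$ and has $w(J')\geq w(J)$ cannot be a proper subset of $J$. Hence it
contains $e(J)$ or $e'(J)$, and
\[
R(f,J)\leq\Pi(F_{e(J)})+\Pi(F_{e'(J)}).
\]
For a fixed $J$, both terms are Poisson variables with mean at most $2\lambda$.
Mecke's formula \cite[Theorem~4.1]{LP} and \eqref{rank} now give
\[
\E V(B;S)\leq C\int\sum_{J\in\mathcal J(f)}w(J)\,
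\E\Big[\big(2+\Pi(F_{e(J)})+\Pi(F_{e'(J)})\big)^{2\kappa}\Big]\Lambda(df).
\]
The inner expectation is bounded in terms of $\kappa$ and $\lambda$. Assertion (ii)
follows from \eqref{length}.
\end{proof}

The process $B$ need not be regular with respect to $w$, so we change the clock.
Apply Lemma~\ref{lem-clock} to the law of $B$, with $\rho=1/2$ and with $S$ in place
of $T$. This gives a clock $v$ on $S$ such that
\begin{equation}\label{Bclock}
\max_{t\in S}\E\big[M_t^v(B)^{1/2}\big]\leq C .
\end{equation}
We set $u=(w+v)/2$. The clock $u$ depends on $S$, but none of our bounds will.

\subsection{Sufficiency}

Assume (A), (B) and \eqref{ends}. Fix $S$, realize $X=G+B$ on $S$, and let $q_t$ be
the seminorm \eqref{qdef} for the clock $u$. By \eqref{gauge} we have
$\varphi^{-1}(\lambda'y)\leq(1\vee\lambda')\varphi^{-1}(y)$ for all $\lambda'>0$.
Since $w\leq2u$ and $v\leq2u$ as functions of $(s,t)$,
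\[
q_t(G)\leq q_t(X)+q_t(B)\leq2+2N_t^w(X)+2M_t^v(B),
\]
where the suprema are now taken over $S$. By (A) and \eqref{Bclock} there is
$a\geq6K$, independent of $S$ and $t$, with $\P(q_t(G)>a)\leq1/16$. By
Proposition~\ref{prop-dec}(i), the L\'evy measure of $G$ is carried by
$\{q_t\leq6K\}$.

Lemma~\ref{lem-tail} therefore gives $\E[q_t(G)^\kappa]\leq C$, and
Lemma~\ref{lem-avg} gives $\E V(G;S)\leq C$. Together with
Proposition~\ref{prop-dec}(ii), this shows that $\E V(X;S)\leq C$. Letting
$S\uparrow T$, we obtain $V(X)<\infty$ a.s. The proof of Theorem~\ref{th1} is
complete.\qed

\section{Proof of Theorem~\ref{th2}}\label{sec5}

\subsection{Proof of Theorem~\ref{th2}(i)}

We keep the notation of Section~\ref{sec-dec}, with $\varphi(x)=x^p$, and write
$\psi=\psi_p$. Let $\kappa'$ be an exponent for $\psi$ in \eqref{gauge}. Since
$V_\psi\leq CV_p$, we may assume \eqref{ends}, and we have $\E V_\psi(B;S)\leq C$.
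It is enough to show that $\E V_\psi(G;S)\leq C$.

\medskip
\noindent\emph{Step (i): Increments.}
By (A$_0$) and \eqref{Bclock}, the variables $|G_t-G_s|/u(s,t)^{1/p}$ are bounded in
probability, uniformly in $s$, $t$ and $S$. The L\'evy measure of $G$ is carried by
functions with $|g(t)-g(s)|\leq3(2K)^{1/p}u(s,t)^{1/p}$. Lemma~\ref{lem-tail} yields
\begin{equation}\label{incr}
\|G_t-G_s\|_r\leq C\gamma(r)\,u(s,t)^{1/p},\qquad r\geq2 .
\end{equation}

\noindent\emph{Step (ii): One scale.}
Fix $t\in S$. For $k\geq0$ let $S_k=\{s\in S:u(s,t)\leq2^{-k}\}$ and
$O_k=\max_{s\in S_k}|G_s-G_t|$. Put $A_0=\{t\}$. For $j\geq1$ let $A_j$ be a maximal
subset of $S_k$ whose points have mutual $u$-distances greater than $2^{-k-j}$.
Then $|A_j|\leq2^{j+1}$, and $A_j=S_k$ for large $j$. Each point of $A_j$ lies
within $u$-distance $2^{1-k-j}$ of $A_{j-1}$. Chaining along these links and using
\eqref{incr}, we obtain for all $r\geq2p$ that
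\[
\|O_k\|_r\leq C\gamma(r)\sum_{j\geq1}2^{(j+1)/r}\,2^{(1-k-j)/p}
\leq C_1\gamma(r)\,2^{-k/p},
\]
where $C_1$ does not depend on $r$ or $k$.

\medskip
\noindent\emph{Step (iii): All scales.}
Let $r_0=\max(2p,\kappa'+1)$ and $r_k=r_0+\log(k+1)$, and put
\[
U=\sup_{k\geq0}\frac{O_k}{C_1\gamma(r_k)2^{-k/p}} .
\]
For $y\geq e^2$, Markov's inequality gives
\[
\P(U>y)\leq\sum_{k\geq0}y^{-r_k}=y^{-r_0}\sum_{k\geq0}(k+1)^{-\log y}\leq2y^{-r_0}.
\]
Hence $\E[U^{\kappa'}]\leq C$. As $k\to\infty$ we have
$\gamma(r_k)\sim\log k/\log\log k\sim\ell(2^{-k})$, and
$\psi^{-1}(h)\sim h^{1/p}\ell(h)$ as $h\downarrow0$. Thus
$\gamma(r_k)2^{-k/p}\leq C\psi^{-1}(2^{-k-1})$ for all $k\geq0$.

It follows that the seminorm \eqref{qdef}, formed with $\psi$ in place of
$\varphi$, satisfies $q_t(G)\leq CU$. Lemma~\ref{lem-avg} for the gauge $\psi$
gives $\E V_\psi(G;S)\leq C$, as required.

The formula for the index follows from this and Theorem~\ref{th1}, because
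$x^{p'}\leq\psi_p(x)$ near $0$ whenever $p'>p$.\qed

\subsection{Proof of Theorem~\ref{th2}(ii)}

Let $\beta(x)=(1-|x|)_+$ and $Y(t)=\sum_j\varepsilon_j\beta(t-\tau_j)$, where
$(\tau_j)$ is a unit rate Poisson process on $\R$ and the $\varepsilon_j$ are
independent symmetric signs. With independent copies $Y_0,Y_1,\dots$ of $Y$, define
\[
X_t=\sum_{k\geq0}2^{-k/p}\big(Y_k(2^kt)-Y_k(0)\big),\qquad t\in\D .
\]
We have $\E(Y(t)-Y(0))^2\leq C(t^2\wedge1)$. Since $p>1$, the series converges in
$L^2$, and $\E(X_t-X_s)^2\leq C|t-s|^{2/p}$ for $|t-s|\leq1$. Thus $X$ is an
infinitely divisible process with stationary increments and no Gaussian component,
and (A$_0$) holds for $w(t)=t$.

The L\'evy measure is carried by the functions
$f(t)=\pm2^{-k/p}(\beta(2^kt-\tau)-\beta(-\tau))$. They satisfy
\[
|f(t)-f(s)|^p\leq2^{-k}\big(2^k|t-s|\wedge1\big)^p\leq|t-s| .
\]
Hence $M_t^w(f)\leq1$, and (B) holds.

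The variables $\zeta_k=Y_k(1)-Y_k(0)$ are independent and identically distributed.
Consider the event that $[1,3/2]$ contains exactly $n$ Poisson points, all with
positive sign, and that $[-1,2]$ contains no others. It has probability
$e^{-3}4^{-n}/n!$, and on it $Y(1)-Y(0)\geq n/2$. Therefore
\[
\P(|\zeta_k|>y)\geq e^{-Cy\log y},\qquad y\geq2 .
\]
Let $\chi$ be as in the theorem. By \eqref{gauge} we have
$\chi^{-1}(h)=o(\psi_p^{-1}(h))$, so that
\[
c_k:=2^{k/p}\chi^{-1}(2^{-k})=o(\log k/\log\log k).
\]
For each $K\geq1$ it follows that $\P(|\zeta_k|>Kc_k)\geq1/k$ for all large $k$. By
the Borel--Cantelli lemma there is a.s.\ a first index $k^*$ with
$|\zeta_{k^*}|>Kc_{k^*}$.

Write $X_{2^{-k}}=2^{-k/p}\zeta_k+R_k$, where $R_k$ depends only on the $Y_j$ with
$j\neq k$. Replacing $Y_k$ by $-Y_k$ preserves the joint law, the variable $R_k$
and the event $\{k^*=k\}$. Hence, conditionally on this event,
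$|X_{2^{-k}}|>K\chi^{-1}(2^{-k})$ with probability at least $1/2$. For the gauge
$\chi$ this gives $\P(N_0^w(X)>K)\geq1/2$ for every $K$. So (A) fails for $w(t)=t$,
and Theorem~\ref{th1}(ii) completes the proof.\qed

\section{Proof of Theorem~\ref{th3}}\label{sec6}

Take $\varphi(x)=x^p$. The L\'evy measure of $X$ is the image of
$c_\alpha|x|^{-1-\alpha}dx\,m(du)$ under $(x,u)\mapsto xf_\cdot(u)$, away from the
origin. Hence every measurable $[0,\infty]$-valued functional with
$\Phi(xf)=|x|^p\Phi(f)$ satisfies
\begin{equation}\label{hom}
\Lambda(\Phi>K)=cK^{-\alpha/p}\int_E\Phi\big(f_\cdot(u)\big)^{\alpha/p}\,m(du),
\end{equation}
where $c>0$ depends only on $\alpha$. In particular, (B) implies $I_p<\infty$,
since $V_p\leq M_0^w$.

\subsection{Proof of Theorem~\ref{th3}(i)}

Apply Lemma~\ref{lem-clock} with $\rho=\alpha/p<1$ to the image of $m$ under
$u\mapsto f_\cdot(u)$. We obtain a clock such that
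$\int M_t^w(f_\cdot(u))^{\alpha/p}\,m(du)\leq C$ for all $t$. By \eqref{hom} it
satisfies (B). Moreover,
\[
\int_E|f_t(u)-f_s(u)|^\alpha\,m(du)\leq Cw(s,t)^{\alpha/p}.
\]
This bounds the scale parameter of $X_t-X_s$ by $Cw(s,t)^{1/p}$, so (A$_0$) holds.
The claim follows from Theorem~\ref{th2}(i).\qed

\subsection{Proof of Theorem~\ref{th3}(ii)}

Let $w(t)=t$. Since $|X_t-X_s|\eqd|t-s|^H|X_1|$, condition (A$_0$) fails if
$p<1/H$, and Theorem~\ref{th1}(ii) gives the last assertion. Let now $p>1/H$, so
that (A$_0$) holds. Necessity of $I_p<\infty$ follows from Theorem~\ref{th1} and
\eqref{hom}. Assume conversely that $I_p<\infty$, and regard $\Lambda$ as a measure
on $\R^\D$.

\medskip
\noindent\emph{Step (i): Condition (B).}
For $t\in T$ and $k\geq0$ put $J_k=[t-2^{-k},t+2^{-k}]$. By self-similarity,
stationarity of the increments and uniqueness of the L\'evy measure,
\[
\Lambda\big(V_p(f;J_k)>y\big)=\Lambda\big(|J_k|^{pH}V_p(f;[0,1])>y\big)
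=cI_p\,y^{-\alpha/p}|J_k|^{\alpha H}.
\]
As $M_t^w(f)\leq\sup_k2^{k+1}V_p(f;J_k)$, we conclude that
\[
\Lambda(M_t^w>K)\leq CK^{-\alpha/p}\sum_{k\geq0}2^{-k\alpha(H-1/p)} .
\]
The series converges, and (B) follows.

\medskip
\noindent\emph{Step (ii): Condition (A).}
Theorem~\ref{th2}(i) now shows that $Z=\sup_{t\in T}|X_t|$ is finite a.s. The
supremum of a bounded $\alpha$-stable process has a tail of order $y^{-\alpha}$
\cite[Theorem~10.5.1]{ST}. Hence $\E[Z^r]<\infty$ for $0<r<\alpha$, and we fix such
an $r$. The variable $O_k=\sup_{s\in J_k\cap\D}|X_s-X_t|$ is stochastically
dominated by $2|J_k|^HZ$, and $N_t^w(X)^{1/p}\leq\sup_k2^{(k+1)/p}O_k$. Therefore
\[
\E\big[N_t^w(X)^{r/p}\big]\leq C\sum_{k\geq0}2^{-kr(H-1/p)}<\infty,
\]
uniformly in $t$. Thus (A) holds, and Theorem~\ref{th1} gives $V_p(X)<\infty$
a.s.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem-tail}]
Let $Y'$ be an independent copy of $Y$, and let $(Z_s)_{s\geq0}$ be a symmetric
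L\'evy process with $Z_1\eqd Y-Y'$. Its jumps satisfy $q(\Delta Z_s)\leq a$. By
L\'evy's maximal inequality,
\[
\P\Big(\sup_{s\leq1}q(Z_s)>2a\Big)\leq2\P\big(q(Y-Y')>2a\big)\leq\tfrac14 .
\]
Let $\tau=\inf\{s:q(Z_s)>4a\}$. If $\sup_{s\leq1}q(Z_s)\leq2a$, then $Z$ oscillates
by at most $4a$ on each interval $[i/l,(i+1)/l]$, $0\leq i<l$. Independence of the
increments gives $\P(\tau\geq1/l)^l\geq3/4$, and so
$\P(\tau<1/l)\leq l^{-1}\log(4/3)$. For $0<x<1$ choose $l$ with $x<1/l\leq2x$. This
shows that $\P(\tau\leq x)\leq x$, so $\tau$ stochastically dominates a uniform
variable on $[0,1]$.

Put $\sigma_0=0$ and
$\sigma_j=\inf\{s>\sigma_{j-1}:q(Z_s-Z_{\sigma_{j-1}})>4a\}$. By the strong Markov
property, $\sigma_j$ has the law of a sum of $j$ independent copies of $\tau$.
Hence $\P(\sigma_j\leq1)\leq1/j!$. Between consecutive times $\sigma_i$ the process
moves by at most $5a$ in the seminorm $q$. Thus $\P(q(Z_1)>5aj)\leq1/j!$. Finally,
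\[
\tfrac{15}{16}\,\P\big(q(Y)>6aj\big)\leq\P\big(q(Y)>6aj,\ q(Y')\leq a\big)
\leq\P\big(q(Z_1)>5aj\big),
\]
which is the tail bound. The moment bound follows from the standard estimate
$\sum_{j\geq0}(j+1)^r/j!\leq(Cr/\log r)^r$ for Poisson moments.
\end{proof}

\end{document}
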